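\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}{Construction}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\Mg}{M_{\mathrm{grp}}}

\begin{document}

\title{Asymptotically Optimal Subgroup Codes for Limited-Magnitude Errors in Rank Modulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a factor $e^{o(n)}$, the order of the largest subgroup of $S_n$ with minimal distance $d$ under the infinity-metric, for all $d$ outside a sequence of constant-factor transition ranges. The answer is a staircase: when $n^{1-1/p}\ll d\ll n^{1-1/(p+1)}$, the order is $(n/d)^n e^{-n/p+o(n)}$. The classical direct-product code is therefore asymptotically optimal among subgroup codes for $d\ll\sqrt n$, and exponentially suboptimal for $\sqrt n\ll d\ll n$. When $d=n^{1-o(1)}$, which includes every fixed normalized distance, subgroup codes achieve the optimal rate of unrestricted codes. The codes are explicit and are decoded in linear time. The converse follows from a sharp bound on the order of a permutation group in terms of its degree and distinguishing number. Finally, we construct multipermutation codes that meet the code-anticode bound exactly, for any number of blocks.
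\end{abstract}

\section{Introduction}

\IEEEPARstart{I}{n} the rank-modulation scheme \cite{JMSB}, a set of $n$ flash-memory cells represents the permutation obtained by ordering their charge levels. A small disturbance of the charges causes a small change in that permutation, so reliable storage calls for codes in the symmetric group. One way to measure the change is the Kendall $\tau$-metric \cite{JSB,BM}. Our subject is the $\ell_\infty$-metric \cite{TS10,KLTT}, under which every cell may err, but no rank moves far.

The basic construction for this metric is a group. It consists of all permutations that preserve the congruence classes modulo $d$ \cite{TS10,KLTT}, and for $d=o(n)$ it has $(n/d)^ne^{-n+o(n)}$ elements. Hirobe and Kasai \cite{HK} showed that it is optimal within the class of recursively extended codes. Yehezkeally and Schwartz \cite{YS} obtained higher rates for $d=\Theta(n)$ by means of Gray codes, and pointed to the gap that still separates constructions from upper bounds. The optimal size is known exactly for $d=2$ \cite{KSS,BHMS}. Baker, Bereg, Miller and Sudborough \cite{BBMS} recently found it for $n=2d$, and conjectured that the code-anticode bound $n!/(d!)^{n/d}$ is attained whenever $d$ divides $n$.

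Codes that are subgroups of $S_n$ play the part of linear codes in this setting: their minimal distance is a minimal weight, and a few generators describe them. Tamo and Schwartz \cite{TS10,TS12} studied them through direct and semidirect products, relabeling, and upper bounds. Their upper bound for subgroups, however, coincides with a bound valid for all codes, apart from divisibility conditions. To our knowledge it has remained open how large a subgroup code can be, and whether the group structure must cost rate.

In this work we answer both questions asymptotically. Let $M(n,d)$ be the largest size of a code in $S_n$ with minimal distance at least $d$, and let $\Mg(n,d)$ be the same maximum over subgroups. Let $\Lambda$ be the function on $(0,1]$ that is linear between the consecutive points $(1/k,\ln k)$, $k\in\mathbb N$. We write $a\ll b$ for $a=o(b)$.

\begin{theorem}\label{thm:main}
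Let $1\le d=d(n)<n$, and let $n\to\infty$.
\begin{enumerate}
\item If $d\ll\sqrt n$, then
\[\ln\Mg(n,d)=n\ln\frac nd-n+o(n).\]
\item If $n^{1-1/p}\ll d\ll n^{1-1/(p+1)}$ for a fixed integer $p\ge2$, then
\[\ln\Mg(n,d)=n\ln\frac nd-\frac np+o(n).\]
\item If $d=n^{1-o(1)}$, then $\ln\Mg(n,d)$ and $\ln M(n,d)$ both equal $n\Lambda(d/n)+o(n)$.
\end{enumerate}
\end{theorem}

The lower bounds come from letting one symmetric group act simultaneously on $p$ suitably placed sets of ranks. Most of the work lies in the converse, which must cover every permutation group. As observed in \cite{TS10}, only the identity of a subgroup code preserves each interval in a partition of the ranks into $q=\lceil n/d\rceil$ intervals of length at most $d$. The group thus has distinguishing number \cite{AC} at most $q$, and its order is at most $q^n$. Duyan, Halasi and Mar\'oti \cite{DHM} proved that this counting bound determines the distinguishing number of a transitive group up to a constant factor. We show that for $n\ll q^{p+1}$ the bound improves to $q^ne^{-n/p+o(n)}$, which is best possible when also $q^p\ll n$.

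Two ingredients are borrowed from that literature: coloring a diagonal action by base-$q$ digits \cite[Sec.~2]{DHM}, and grouping alternating sections that act in a linked manner \cite{BS,DHM}. We do not use the classification of finite simple groups.

We do not settle the conjecture of \cite{BBMS}. Theorem~\ref{thm:main} shows that for fixed $d\geq2$ subgroups fall exponentially short of it. On the positive side, we prove a consequence of the conjecture, for multipermutations, by a construction that does not use groups.

The paper proceeds as follows. Section~\ref{sec:prel} fixes notation and lists the facts we cite. Section~\ref{sec:const} presents the construction and its size, and Section~\ref{sec:dec} its decoding. Section~\ref{sec:upper} proves the bound on permutation groups. In Section~\ref{sec:opt} we deduce Theorem~\ref{thm:main} and compare it with earlier results. Section~\ref{sec:multi} treats multipermutations, and Section~\ref{sec:conc} closes with open problems.

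\section{Preliminaries}\label{sec:prel}

Let $[n]=\{1,\dots,n\}$. We write $\Sym(X)$ and $\Alt(X)$ for the symmetric and alternating groups on $X$, and $S_n$, $A_n$ when $X=[n]$. The $\ell_\infty$-metric on $S_n$ is
\[d_\infty(\sigma,\tau)=\max_{v\in[n]}|\sigma(v)-\tau(v)|.\]
An $(n,d)$ \emph{code} is a subset of $S_n$ whose distinct elements are at distance at least $d$. It is a \emph{subgroup code} if it is a subgroup. The metric is right invariant, so a subgroup is an $(n,d)$ code exactly when each of its non-identity elements moves some point by at least $d$.

For $\frac1{k+1}\le\delta\le\frac1k$ we have
\[\Lambda(\delta)=(k+1)(1-k\delta)\ln(k+1)+k\bigl((k+1)\delta-1\bigr)\ln k.\]
On this interval the slope has absolute value $k(k+1)\ln(1+1/k)\le k+1$. If $h_d(v)$ is the size of the congruence class of $v$ modulo $d$ in $[n]$, then counting the classes of each size gives
\begin{equation}\label{eq:Lambda}
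n\Lambda(d/n)=\sum_{v\in[n]}\ln h_d(v).
\end{equation}

If a group $G$ preserves a set $Y$, we denote by $G^Y$ the group it induces on $Y$. A permutation is \emph{supported on} $Y$ if it fixes every point outside $Y$. A \emph{distinguishing $q$-coloring} for $G\le\Sym(X)$ is a map $\chi:X\to[q]$ such that $\chi\circ g=\chi$, $g\in G$, only for $g$ the identity.

\begin{lemma}[cf.\ \cite{TS10}]\label{lem:color}
An $(n,d)$ subgroup code has a distinguishing $\lceil n/d\rceil$-coloring.
\end{lemma}
\begin{IEEEproof}
A permutation preserving $\chi(v)=\lceil v/d\rceil$ moves each point by at most $d-1$.
\end{IEEEproof}

We use two results from group theory.

\begin{lemma}[\cite{PS}]\label{lem:PS}
A primitive permutation group of degree $a$ that does not contain $A_a$ has order less than $4^a$.
\end{lemma}

\begin{lemma}[{\cite[p.~328]{Scott}}]\label{lem:scott}
Let $H$ be a subgroup of a direct product of finitely many non-abelian finite simple groups that projects onto every factor. Then the factors can be partitioned into classes so that $H$ is the direct product of its projections to the classes, and each of these projections maps isomorphically onto every factor in its class.
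\end{lemma}

We also use the following standard facts \cite{DM}. The group $A_K$ is simple for $K\ge5$. For $K\ge7$, every isomorphism between alternating groups of degree $K$ is induced by a bijection of the underlying sets. A normal subgroup of a direct product of non-abelian simple groups is the product of some of the factors.

\section{Code Construction}\label{sec:const}

The direct-product code has about $(h/e)^h$ elements for each congruence class of size $h$, so it loses a factor $e$ per point compared with $h^h$. We spread this loss over $p$ points.

\subsection{Main code construction}

\begin{construction}\label{con:main}
Let $p\ge1$ and $1\le D\le n$. Write each point of $[n]$ as $c+uD$, with \emph{column} $c\in[D]$ and \emph{row} $u\ge0$. The \emph{height} of a column is its number of points. There are at most two heights, and the columns of each height are consecutive.

For each height $h$, divide the columns of that height into as many \emph{bundles} of $ph^{p-1}$ consecutive columns as possible. The remaining columns are \emph{spare}. Divide each bundle into $p$ \emph{strips} of $h^{p-1}$ consecutive columns, and let $c_i$ be the first column of its $i$th strip. For $u\in\Omega_h=\{0,\dots,h-1\}^p$ define
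\[f_i(u)=c_i+u_iD+\langle u\rangle_i,\]
where $\langle u\rangle_i\in\{0,\dots,h^{p-1}-1\}$ is the integer whose base-$h$ digits are the coordinates of $u$ other than $u_i$. Then $f_i$ is a bijection from $\Omega_h$ onto the points of the $i$th strip. Let $\pi\in\Sym(\Omega_h)$ act on the bundle by
\[f_i(u)\longmapsto f_i(\pi(u)),\qquad i\in[p],\ u\in\Omega_h.\]
The code $C(n,D,p)$ is the direct product of these groups, one for each bundle, and of the symmetric groups on the spare columns.
\end{construction}

For $p=1$ this is the direct-product code of \cite{TS10,KLTT}.

\begin{lemma}\label{lem:dist}
The group $C(n,D,p)$ has minimal distance at least $D-\lceil n/D\rceil^{p-1}+1$.
\end{lemma}
\begin{IEEEproof}
An element that acts nontrivially on a spare column moves a point by at least $D$. Suppose it acts on a bundle of height $h$ by $\pi$, with $\pi(u)\ne u$. Choose $i$ such that $\pi(u)_i\ne u_i$. Then
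\[|f_i(\pi(u))-f_i(u)|\ge D-(h^{p-1}-1),\]
and $h\le\lceil n/D\rceil$.
\end{IEEEproof}

\begin{example}
For $n=8$, $D=4$ and $p=2$ there is one bundle, of height $2$. The words $00,01,10,11$ are sent by $f_1$ to $1,2,5,6$, and by $f_2$ to $3,7,4,8$. The code is the copy of $S_4$ generated by $(1,2)(3,7)$ and $(1,2,5,6)(3,7,4,8)$, and has minimal distance $3$. The short move $(1,2)$ is allowed because it is tied to the long move $(3,7)$.
\end{example}

\subsection{Code-size analysis}

\begin{theorem}\label{thm:lower}
Let $1\le d\le n$, $q=\lceil n/d\rceil$ and $p\ge1$. Then
\[\ln\Mg(n,d)\ge n\Lambda(d/n)-\frac np-(2p+1)q^p.\]
For $p=1$ the last term may be omitted.
\end{theorem}
\begin{IEEEproof}
Set $D=d+q^{p-1}-1$. On $[d/n,1]$ the slopes of $\Lambda$ are at most $q$ in absolute value. If $D>n$, then $n\Lambda(d/n)\le q(n-d)\le q^p$, and the claim is trivial. Otherwise $C=C(n,D,p)$ is an $(n,d)$ code by Lemma~\ref{lem:dist}.

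A bundle of height $h$ has $ph^p$ points, and contributes
\[\ln\bigl((h^p)!\bigr)\ge ph^p\Bigl(\ln h-\frac1p\Bigr)\]
to $\ln|C|$. A spare column contributes $\ln h!\ge h(\ln h-1)$, and at most $2pq^p$ points lie in spare columns. By \eqref{eq:Lambda},
\[\ln|C|\ge n\Lambda(D/n)-\frac np-2pq^p.\]
Finally, $n\Lambda(D/n)\ge n\Lambda(d/n)-q(D-d)$ and $q(D-d)\le q^p$. When $p=1$ we have $D=d$ and no spare columns.
\end{IEEEproof}

The leading term cannot be improved, even without the group structure. This is an instance of Shannon's fractional covering argument \cite{Sha}.

\begin{lemma}\label{lem:all}
For $1\le d\le n$ we have $\ln M(n,d)\le n\Lambda(d/n)$.
\end{lemma}
\begin{IEEEproof}
Write $n=kd+r$ with $0\le r<d$. Divide $[n]$ into consecutive intervals $P_0,Q_0,P_1,\dots,Q_{k-1},P_k$, where $|P_i|=r$ and $|Q_i|=d-r$. Let $J$ be a random interval of length $d$ with
\begin{align*}
\Pr(J=P_i\cup Q_i)&=\frac{k-i}{k(k+1)},\\
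\Pr(J=Q_i\cup P_{i+1})&=\frac{i+1}{k(k+1)},
\end{align*}
for $0\le i<k$. Then $\Pr(v\in J)=1/h_d(v)$ for every $v$.

Take independent copies $J_1,\dots,J_n$. By \eqref{eq:Lambda}, each $\sigma\in S_n$ satisfies $\sigma(v)\in J_v$ for all $v$ with probability $e^{-n\Lambda(d/n)}$. These events are disjoint for distinct codewords.
\end{IEEEproof}

\section{Encoding and Decoding}\label{sec:dec}

A message is a list containing one permutation $\pi\in\Sym(\Omega_h)$ for each bundle and one permutation for each spare column. We represent words of $\Omega_h$ as integers, and count an arithmetic operation on $O(\log n)$-bit integers as one step. Each value $f_i(u)$ then takes $O(1)$ steps, so encoding takes $O(n)$ steps.

\begin{theorem}
Let $1\le d\le D-\lceil n/D\rceil^{p-1}+1$. A codeword $\sigma\in C(n,D,p)$ can be recovered in $O(n)$ steps from any $\tau$ with $d_\infty(\sigma,\tau)\le\lfloor(d-1)/2\rfloor$.
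\end{theorem}
\begin{IEEEproof}
The rows of a strip are equally spaced intervals, and points in different rows of the strip are at least $d$ apart. The value $\sigma(f_i(u))=f_i(\pi(u))$ lies in row $\pi(u)_i$ of the $i$th strip. That row is therefore the one nearest to $\tau(f_i(u))$, and one rounding operation finds it. Doing so for all $i$ and $u$ gives every digit of every $\pi(u)$, with one rounding per point. A spare column is decoded in the same way, as a strip of width one.
\end{IEEEproof}

\section{An Upper Bound for Permutation Groups}\label{sec:upper}

A bundle of Construction~\ref{con:main} is divided into the sets $\{f_1(u),\dots,f_p(u)\}$, which the group permutes freely. We shall see that a group can approach the order $q^n$ only by permuting small sets, which we call \emph{cells}, in a similar way. We first treat a single system of cells, and then reduce the general case to it.

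\subsection{Groups acting on small cells}

\begin{lemma}\label{lem:cells}
Let $X$ be partitioned into $K$ cells of size $r$. Let $F\le\Sym(X)$ permute the cells, and let $W$ be a normal subgroup of $F$. Suppose that both $F$ and $W$ induce $A_K$ on the cells, and that $W$ has a distinguishing $q$-coloring $\chi$. Then
\[\ln|F|\le K(r\ln q-1)+O(\sqrt K),\]
where the implied constant depends only on $r$.
\end{lemma}
\begin{IEEEproof}
Since $|F|\le(rK)!$, we may assume that $K$ is large in terms of $r$. Put $b=r!$, and choose a prime $\ell$ with $\sqrt K<\ell\le2\sqrt K$. Then $\ell$ is odd and $\ell>r$.

\textbf{Step 1: Elements of small support.}
Let $\gamma$ be an $\ell$-cycle on the cells, and let $g\in W$ induce it. The element $g^b$ acts trivially on each cell fixed by $\gamma$. Since $\ell\nmid b$, a power of $g^b$ induces $\gamma$. Thus every $\ell$-cycle is induced by an element of $W$ supported on its $\ell$ cells.

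\textbf{Step 2: The kernel.}
Let $B$ be the subgroup of $F$ that preserves every cell, and let $B_0=B\cap W$. Let $\beta$ be the number of elements of $B_0$ supported on a given set of $\ell$ cells. It does not depend on the set, because $W$ is transitive on such sets.

Choose $m=\lfloor K/\ell\rfloor$ disjoint sets $T_1,\dots,T_m$ of $\ell$ cells. By Step~1 there are $g_i\in W$ supported on $T_i$ and permuting its cells cyclically. Put $g=g_1\cdots g_m$. For $x\in B$, the element $x^{-1}g_ix$ lies in $W$, is supported on $T_i$, and induces the same cycle as $g_i$. There are $\beta$ such elements, so $g$ has at most $\beta^m$ conjugates under $B$. An element of $B$ that commutes with $g$ is determined by its action on one cell of each $T_i$ and on the fewer than $\ell$ cells outside them. Hence
\begin{equation}\label{eq:B1}
|B|\le\beta^m b^{m+\ell}\le\beta^mb^{3\sqrt K}.
\end{equation}

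Number the cells $1,\dots,K$. Let $B_i$ be the subgroup of $B_0$ that fixes the first $i$ cells pointwise, and put $\lambda_i=|B_{i-1}:B_i|\le b$. This is the order of the group induced by $B_{i-1}$ on cell $i$. For each $j\ge i$, some even permutation of the cells preserves $\{1,\dots,i-1\}$ and sends $i$ to $j$. An element of $W$ inducing it normalizes $B_{i-1}$. So $B_{i-1}$ induces a group of order $\lambda_i$ on every cell $j\ge i$, and in particular
\[\lambda_1\ge\lambda_2\ge\dots\ge\lambda_K.\]
Set $\lambda=\lambda_{K-\ell}$. Then $\beta=|B_{K-\ell}|\le\lambda^\ell$, and \eqref{eq:B1} gives
\begin{equation}\label{eq:B2}
|B|\le\lambda^Kb^{3\sqrt K}.
\end{equation}
Let $s$ be the number of indices with $\lambda_i>\lambda$. Since
\[|B|\ge\prod_i\lambda_i\ge\lambda^{K-\ell}(1+1/b)^s,\]
we get $(1+1/b)^s\le b^{5\sqrt K}$, and so $s=O(\sqrt K)$.

\textbf{Step 3: A wreath product on almost all cells.}
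Let $S=\{s+1,\dots,K-\ell\}$, so $|S|=K-O(\sqrt K)$. The group $B_s$ induces a group $L_i$ of order $\lambda$ on each cell $i\in S$. On the union of these cells it induces a group of order $\lambda_{s+1}\cdots\lambda_{K-\ell}=\lambda^{|S|}$, which must be the full product $\prod_{i\in S}L_i$.

Let $U$ consist of the elements of $W$ that fix the first $s$ cells pointwise and preserve each of the last $\ell$ cells. Let $\bar U$ be the group it induces on the union of the cells in $S$. We have $U\cap B=B_s$. By Step~1, $U$ induces $\Alt(S)$ on $S$, since the $\ell$-cycles generate that group. Thus $|\bar U|=\lambda^{|S|}|S|!/2$.

Let $L_i'$ be the group induced on cell $i$ by its stabilizer in $\bar U$. Then $L_i'/L_i$ has order at most $b$ and is a quotient of the simple group $A_{|S|-1}$, so $L_i'=L_i$. Identify each cell of $S$ with cell $s+1$ by means of an element of $\bar U$. This embeds $\bar U$ in $L\wr\Alt(S)$, where $L=L_{s+1}$. The orders agree, so
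\[\bar U=L\wr\Alt(S).\]

\textbf{Step 4: Counting colorings.}
An element of $U$ that preserves $\chi$ on the cells of $S$, and acts trivially on the last $\ell$ cells, preserves all of $\chi$ and is the identity. Hence the stabilizer in $\bar U$ of the restricted coloring has order at most $b^\ell$. Its stabilizer in $L\wr\Sym(S)$ has order at most $2b^\ell$.

Let $\chi_i\in[q]^r$ be the coloring of cell $i\in S$ under the identification. Suppose that the $\chi_i$ lie in $t$ distinct $L$-orbits, with multiplicities $m_1,\dots,m_t$, and that $z$ of the $\chi_i$ have a nontrivial stabilizer $L_{\chi_i}$. The stabilizer in $L\wr\Sym(S)$ has order
\[\prod_{i\in S}|L_{\chi_i}|\cdot\prod_{j=1}^t m_j!\ \ge\ 2^{z+|S|-t}.\]
Therefore $t-z\ge|S|-1-\ell\log_2b=K-O(\sqrt K)$. At least $t-z$ of the orbits have size $\lambda$, and so
\[\lambda\bigl(K-O(\sqrt K)\bigr)\le q^r.\]
With \eqref{eq:B2} and Stirling's formula this gives
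\[|F|\le K!\,\lambda^Kb^{3\sqrt K}\le q^{rK}e^{-K+O(\sqrt K)}.\]
\end{IEEEproof}

\subsection{Arbitrary groups}

\begin{theorem}\label{thm:upper}
Fix $p\ge1$. If $G\le S_n$ has a distinguishing $q$-coloring and
\begin{equation}\label{eq:range}
n\le\Bigl(\frac q{6(p+1)}\Bigr)^{p+1},
\end{equation}
then
\[\ln|G|\le n\ln q-\frac np+O\bigl(nq^{-1/8}\bigr),\]
where the implied constant depends only on $p$.
\end{theorem}
\begin{IEEEproof}
Since $|G|\le q^n$, we may assume that $q$ is large in terms of $p$. Put $A=q^{1/4}\ge16$.

\textbf{Step 1: Blocks.}
On each orbit of $G$, choose a maximal chain of $G$-invariant partitions, from the singletons up to the whole orbit. Call the parts of these partitions \emph{blocks}. The \emph{children} of a non-singleton block $v$ are the parts of the next finer partition that it contains. Let $a_v\ge2$ be their number. By maximality, the stabilizer of $v$ induces a primitive group $H_v$ on them.

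Call $v$ \emph{large} if $a_v\ge A$ and $H_v$ contains the alternating group. If $v$ is not large, then $|H_v|\le A^{a_v-1}$. For $a_v<A$ this follows from $a_v!\le a_v^{a_v-1}$, and otherwise from Lemma~\ref{lem:PS} and $4^{a_v}\le16^{a_v-1}$. Induction along the chain now gives the following.
\begin{itemize}
\item[$(*)$] If no block contained in the block $v$, including $v$ itself, is large, then the stabilizer of $v$ induces on $v$ a group of order at most $A^{|v|-1}$.
\end{itemize}

The parts of one partition are all large or all not large. For each orbit that has large blocks, take the finest partition in its chain consisting of large blocks. Let $V$ be the set of all blocks so obtained. They are disjoint, so $|V|\le n/A$. Property $(*)$ applies to their children, and to the orbits that have no large block.

\textbf{Step 2: Cells.}
Let $N$ consist of the elements of $G$ that preserve every $v\in V$ and permute its children evenly. It is normal in $G$, of index at most $|V|!\,2^{|V|}$. By \eqref{eq:range},
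\begin{equation}\label{eq:index}
\ln|G:N|\le\frac nA\ln(2n)=O\bigl(nq^{-1/8}\bigr).
\end{equation}
On the children of $v\in V$, the group $N$ induces a normal subgroup of $H_v$ consisting of even permutations. It is therefore trivial or alternating. Let $V'$ be the set of blocks for which it is alternating.

Apply Lemma~\ref{lem:scott} to the action of $N$ on the children of the blocks in $V'$, obtaining classes $I_1,\dots,I_m$. All blocks in $I_j$ have the same number $K_j\ge A$ of children. Since $K_j\ge7$, these children can be numbered $1,\dots,K_j$ so that each element of $N$ permutes the numbers in the same way in all blocks of $I_j$.

Let $X_j$ be the union of the blocks in $I_j$, and let its $i$th \emph{cell} be the union of their $i$th children. The cells of $X_j$ have a common size $r_j$. On the cells of $X_1,\dots,X_m$ together, $N$ induces exactly $\prod_jA_{K_j}$. Let $X_0$ be the rest of $[n]$. Call $j\ge1$ \emph{thin} if $r_j\le p$, and \emph{thick} otherwise.

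\textbf{Step 3: Points outside the thin classes.}
The set $X_0$ is a disjoint union of blocks that are preserved by $N$ and satisfy $(*)$. Hence
\[|N^{X_0}|\le A^{|X_0|}\le(q/e)^{|X_0|}.\]
An element of $N$ that preserves every cell of $X_j$ preserves every child of every block in $I_j$. Using $(*)$ again,
\[|N^{X_j}|\le K_j!\,\min(r_j,A)^{|X_j|},\]
and therefore
\[\frac{\ln|N^{X_j}|}{|X_j|}\le\frac{\ln n}{r_j}+\ln\min(r_j,A).\]
If $p+1\le r_j\le2(p+1)$, then by \eqref{eq:range} the right side is at most
\[\ln\frac q{6(p+1)}+\ln(2p+2)=\ln\frac q3.\]
If $r_j>2(p+1)$, it is at most $\frac34\ln q$. Both are less than $\ln q-1$. So the union $Y$ of $X_0$ and the thick $X_j$ satisfies
\begin{equation}\label{eq:Y}
\ln|N^Y|\le|Y|(\ln q-1).
\end{equation}

\textbf{Step 4: The thin classes.}
Let $Z$ be the subgroup of $N$ that fixes $Y$ pointwise. It is normal in $N$, and
\begin{equation}\label{eq:split}
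|N|=|N^Y|\,|Z|\le|N^Y|\prod_{j\text{ thin}}|Z^{X_j}|.
\end{equation}
The image of $Z$ in $\prod_jA_{K_j}$ is normal, so it is the product of some of the factors. Fix a thin $j$. If the $j$th factor is absent, then
\[|Z^{X_j}|\le(r_j!)^{K_j}\le p^{|X_j|}\le(q/e)^{|X_j|}.\]

Suppose it is present. Put $F=Z^{X_j}$, and let $W$ be the group of elements of $Z$ supported on $X_j$, viewed as a normal subgroup of $F$. The coloring of $G$ restricts to a distinguishing coloring for $W$. Choose an odd prime $\ell$ with $p<\ell\le K_j$, and choose $g\in Z$ that induces an $\ell$-cycle on the cells of $X_j$ and preserves all other cells. Then $g^{p!}$ is trivial on $Y$ and on every thin cell outside the cycle. Thus it lies in $W$, and it moves a cell. By simplicity, $W$ induces $A_{K_j}$.

Lemma~\ref{lem:cells} now applies. Since $K_j\ge q^{1/4}$ and $r_j\le p$, in either case
\[\ln|Z^{X_j}|\le|X_j|\Bigl(\ln q-\frac1p+O\bigl(q^{-1/8}\bigr)\Bigr).\]
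Combining this with \eqref{eq:index}, \eqref{eq:Y} and \eqref{eq:split} proves the theorem.
\end{IEEEproof}

\section{Optimal Size and Comparison}\label{sec:opt}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Let $q=\lceil n/d\rceil$. We treat the first two parts together, taking $p=1$ in the first. The condition $d\ll n^{1-1/(p+1)}$ means $n\ll q^{p+1}$. So $q\to\infty$, condition \eqref{eq:range} eventually holds, and both $\ln q$ and $\Lambda(d/n)$ equal $\ln(n/d)+o(1)$. The upper bound follows from Lemma~\ref{lem:color} and Theorem~\ref{thm:upper}. The lower bound follows from Theorem~\ref{thm:lower}, because for $p\ge2$ the condition $d\gg n^{1-1/p}$ means $q^p\ll n$.

In the third part $2\le q=n^{o(1)}$. Apply Theorem~\ref{thm:lower} with $p=\lfloor\ln n/(2\ln q)\rfloor$. Then $p\to\infty$ and $(2p+1)q^p=O(\sqrt n\ln n)$, so $\ln\Mg(n,d)\ge n\Lambda(d/n)-o(n)$. Lemma~\ref{lem:all} and $\Mg\le M$ complete the proof.
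\end{IEEEproof}

The group-theoretic bound is itself sharp.

\begin{corollary}
Fix $p\ge1$ and let $q^p\ll n\ll q^{p+1}$. The largest order of a subgroup of $S_n$ with a distinguishing $q$-coloring is $q^ne^{-n/p+o(n)}$.
\end{corollary}
\begin{IEEEproof}
Theorem~\ref{thm:upper} gives the upper bound. For $d=\lceil n/q\rceil$ we have $\lceil n/d\rceil\le q$ and $n/d=(1-o(1))q$, so Theorem~\ref{thm:lower} and Lemma~\ref{lem:color} give the lower bound.
\end{IEEEproof}

We next compare with the Gilbert-Varshamov bound $n!/V(n,d-1)$, where $V(n,r)$ is the size of a ball of radius $r$. For $2r<n$ it is known \cite{KLTT} that
\[2^{-2r}\Bigl(\frac{2r+1}e\Bigr)^n\le V(n,r)\le\bigl((2r+1)!\bigr)^{n/(2r+1)}.\]
For $1\ll d\ll n$ the bound is therefore $(n/d)^n2^{-n+o(n)}$. Since $\frac12<\ln2<1$, the first part of Theorem~\ref{thm:main} and Theorem~\ref{thm:lower} with $p=2$ yield a threshold.

\begin{corollary}
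If $1\ll d\ll\sqrt n$, every subgroup code is exponentially smaller than the Gilbert-Varshamov bound. If $\sqrt n\ll d\ll n$, Construction~\ref{con:main} gives subgroup codes that are exponentially larger than it.
\end{corollary}

For $d=\delta n$, Table~\ref{tab:rates} lists the asymptotic rates $\frac1n\log_2|C|$. At $\delta=\frac12$, rate $1$ is also achieved by the codes of \cite{BBMS}, which are not required to be groups.

\begin{table}[t]
\caption{Asymptotic rates, in bits per cell, at distance $\delta n$.}
\label{tab:rates}
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|ccc}
$\delta$ & Direct product \cite{TS10,KLTT} & Gray codes \cite{YS} & Construction~\ref{con:main}\\ \hline
$1/2$ & $0.500$ & $0.792$ & $1.000$\\
$1/3$ & $0.862$ & $1.000$ & $1.585$\\
$1/4$ & $1.146$ & $1.458$ & $2.000$\\
$1/5$ & $1.381$ & $1.495$ & $2.322$
\end{tabular}
\end{table}

Finally, for fixed $d$ we have $\Mg(n,d)=n!\,d^{-n}e^{o(n)}$. If an $(n,d)$ code contains a coset $H\sigma$, then $H$ is an $(n,d)$ subgroup code. Since $(d!)^{1/d}<d$ for $d\ge2$, a code of the size $n!/(d!)^{n/d}$ conjectured in \cite{BBMS} could only be written as a union of exponentially many cosets.

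\section{Optimal Multipermutation Codes}\label{sec:multi}

We now drop the group structure and consider a coarser form of the conjecture of \cite{BBMS}. Let $n=kd$ with $d\ge2$. In each of the $k$ intervals of $d$ consecutive ranks, merge the first $d-1$ ranks into one level. A \emph{word} is then an ordered partition of $[n]$ into $2k$ levels,
\[x=(Q_1,\{z_1\},\dots,Q_k,\{z_k\}),\qquad|Q_j|=d-1.\]
Two words are \emph{confusable} if the level of each element differs between them by at most one. Permutations at distance at least $d$ give non-confusable words, so the conjecture would imply the following theorem. For $d=2$ it is the known formula of \cite{KSS,BHMS}, and the use of a cyclic order in the proof follows \cite{KSS}.

\begin{theorem}
The largest set of pairwise non-confusable words has size exactly $n!/(d!)^k$.
\end{theorem}
\begin{IEEEproof}
Words with the same sets $Q_j\cup\{z_j\}$ are confusable, which gives the upper bound.

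Place $[n]$ on a circle, together with a fixed set $Q_{k+1}$ of $d-1$ extra points. Let \emph{direction $j$} be clockwise for odd $j$ and counterclockwise for even $j$. The code consists of the words that satisfy the following for all $j\in[k]$:
\begin{itemize}
\item[$(\mathrm C_j)$] Going around the circle from $z_j$ in direction $j$, we have at every moment met at least as many points of $Q_j$ as of $Q_{j+1}$.
\end{itemize}
Since $|Q_j|=|Q_{j+1}|$, this is equivalent to the same condition with the direction reversed and the two sets exchanged. By the cycle lemma \cite{DvM}, exactly one choice of $z_j$ satisfies $(\mathrm C_j)$ given $Q_j\cup\{z_j\}$ and $Q_{j+1}$. Likewise, exactly one does given $Q_j$ and $\{z_j\}\cup Q_{j+1}$. Choosing $z_k,\dots,z_1$ in turn shows that the code has $n!/(d!)^k$ words.

Suppose that distinct codewords $x,x'$ are confusable. Equally many elements cross each boundary between levels in the two directions. So if $z_j\ne z_j'$, then $z_j$ is exchanged either with an element of $Q_j$ (say $j$ has \emph{type L}) or with an element of $Q_{j+1}$ (\emph{type R}). No other changes occur. By the two uniqueness statements, whenever $z_j\ne z_j'$, either $j-1$ has type R or $j+1$ has type L.

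Take the least $j$ with $z_j\ne z_j'$. Then $j+1$ has type L. The last index in the run of type L starting at $j+1$ must be preceded by an index of type R. Hence $j$ has type R and $j+2$ does not have type L. It follows that $Q_j=Q_j'$ and $Q_{j+2}=Q_{j+2}'$. Writing $(z_j,z_j',z_{j+1},z_{j+1}')=(a,b,c,e)$, we have
\[Q_{j+1}=T\cup\{b,e\},\qquad Q_{j+1}'=T\cup\{a,c\}\]
for a set $T$ of size $d-3$. For $d=2$ this is already impossible.

For an open arc $I$, taken in direction $j$, let $w(I)=|I\cap Q_j|-|I\cap T|$. Condition $(\mathrm C_j)$ for $x$ and for $x'$ gives
\begin{align*}
w\bigl((a,b)\bigr)&\ge1+\mathbf 1_{e\in(a,b)},\\
w\bigl((b,a)\bigr)&\ge1+\mathbf 1_{c\in(b,a)}.
\end{align*}
The left sides sum to $2$. So the cyclic order in direction $j$ is $a,c,b,e$. The reversed form of $(\mathrm C_{j+1})$ also reads the circle in direction $j$. The same argument, with $Q_{j+2}$ in place of $Q_j$ and $(c,e,a,b)$ in place of $(a,b,c,e)$, shows that the cyclic order is $c,a,e,b$. These two orders are opposite, a contradiction.
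\end{IEEEproof}

\section{Conclusion}\label{sec:conc}

We have found the asymptotic size of optimal subgroup codes under the $\ell_\infty$-metric. With $q=\lceil n/d\rceil$, it is governed by the largest $p$ for which many bundles of $pq^p$ points fit into $[n]$. The best subgroups fall short of $e^{n\Lambda(d/n)}$ by $1/p$ nats per point, and the loss vanishes at linear distance. Products of diagonally embedded symmetric groups attain these sizes and are decoded in linear time.

Several questions remain. In the transition range $d=\Theta(n^{1-1/p})$, $p\ge2$, our bounds place the loss between $1/p$ and $1/(p-1)$, but do not determine it. At linear distance our codes lose $O(n/\ln n)$ in $\ln|C|$, and we do not know whether every subgroup code must. Finally, the optimal size of unrestricted codes for fixed $d\ge3$ is still open. Section~\ref{sec:multi} resolves one rank in each interval of $d$ ranks, while the conjecture of \cite{BBMS} asks for all of them at once.

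\end{document}
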